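\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The risks of Pitman estimators for convex bodies\\ and log-concave populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $R_n$ be the minimax quadratic risk for a location parameter from $n$ observations. Kagan, Yu, Barron and Madiman proved that $nR_n$ is nonincreasing. We prove a converse among uniform distributions on convex bodies: $r_1,\ldots,r_N$ are the first $N$ risks of some convex body if and only if $r_1\geq 2r_2>3r_3>\cdots>Nr_N>0$. The reason is that log-concave populations can have all-or-nothing transitions at any prescribed sample size. The sample mean can be almost optimal for $m$ observations, while $m+1$ observations determine the location almost exactly. In Hilbert space they can determine it exactly, and every strictly decreasing positive sequence occurs as $nR_n$. As a corollary, the estimation form of the Kannan--Lov\'asz--Simonovits theorem fails, even for linear functionals, when Gaussian noise is replaced by isotropic log-concave noise. A quantitative version is given for three observations.
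\end{abstract}

\section{Introduction}

This paper determines how the risk of the Pitman estimator can depend on the sample size when the population is log-concave.

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X\in\R^s$ with a known distribution and finite variance. One observes $X_1+\theta,\ldots,X_n+\theta$. Write
\[D_nX=(X_2-X_1,\ldots,X_n-X_1)\]
for the residuals. The Pitman estimator $t_n$ of $\theta$ is given by
\[t_n-\theta=X_1-E(X_1|D_nX).\]
It is the best equivariant estimator for quadratic loss, and it is minimax \cite{Kie}. With the notation $\mmse(W|D)=E\var(W|D)$, put
\[R_n=E|t_n-\theta|^2,\qquad R_n(u)=\var\langle u,t_n\rangle=\mmse(\langle u,X_1\rangle|D_nX).\]
Kagan, Yu, Barron and Madiman \cite{KYBM} proved that for every population
\begin{equation}
R_1\geq 2R_2\geq 3R_3\geq\cdots,\label{mono}
\end{equation}
and likewise for $R_n(u)$. They closed by asking when one more observation pays.

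Inequality (\ref{mono}) gives the least that an observation can be worth. For a log-concave population it is natural to expect an upper limit as well. The likelihood has no competing modes for a new observation to eliminate. On the line $R_n\geq cR_1/n^2$ with an absolute constant $c>0$, by the two-point bound, since a shift by $h$ moves the population by at most $|h|/\sqrt{R_1}$ in total variation. We show that no limit of this kind holds uniformly in the dimension.

In Section~\ref{sec:rec} we construct log-concave populations in layers, and find an explicit recursion for the Pitman variance from one layer to the next.

In Section~\ref{sec:all} the recursion yields an all-or-nothing theorem. Up to a small error, any log-concave population can be given extra coordinates that are useless in samples of size $m$ and reveal the location in samples of size $m+1$.

The main result is proved in Section~\ref{sec:body}. Numbers $r_1,\ldots,r_N$ are the risks $R_1,\ldots,R_N$ of the uniform distribution on some convex body if and only if
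\begin{equation}
r_1\geq 2r_2>3r_3>\cdots>Nr_N>0.\label{cond}
\end{equation}
The same sequences arise as $R_n(u)$ for isotropic bodies, that is, those with mean zero and identity covariance matrix.

Section~\ref{sec:inf} treats infinite dimension, where the transition is exact and the whole sequence $R_n$ can be prescribed. Section~\ref{sec:dim} gives isotropic log-concave populations in $\R^s$ with
\[R_3(u)\leq C\exp(-c\sqrt{\log s})\]
for a unit vector $u$. Section~\ref{sec:disc} lists some open questions.

\subsection{Related literature}

For a fixed population, $n\Cov(t_n)$ tends to the inverse Fisher information; see Port and Stone \cite{PS}. Finite-sample bounds for location estimation are given in \cite{GLPV,GLP,CV}. The ``Gaussian plus sawtooth'' example discussed in \cite{GLPV,GLP} has a phase transition in $n$, but it is far from log-concave. All-or-nothing transitions are also known for sparse discrete signals \cite{RXZ}.

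The known results on log-concave measures point the other way. Bobkov and Madiman \cite{BM} reversed the entropy power inequality in this class, up to an absolute constant. Klartag and Lehec \cite{KL} solved the slicing problem. The Kannan--Lov\'asz--Simonovits (KLS) conjecture was recently proved by Song and Zhang, by Bizeul, Klartag and Lehec \cite{BKL}, and by Balasubramanian and Kasiviswanathan \cite{BK}. By \cite{KO,LZ} it is equivalent to the following statement: for an absolute constant $c>0$,
\begin{equation}
\mmse(f(X)|X+Y)\geq c\,\var f(X)\label{kls}
\end{equation}
for all $f$, whenever $X$ is isotropic log-concave and $Y$ is an independent standard Gaussian vector. Corollary~\ref{cor:kls} shows that $Y$ cannot be an arbitrary isotropic log-concave vector.

A single layer of our construction is a version of the suspension of \cite{BKL}, which uses independent copies of a log-concave vector to represent a nonlinear function by a new coordinate. What we add is the computation of its effect on conditioning by residuals, and its iteration. The resulting recursion resembles that for the survival probability of a Galton--Watson process.

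A log-concave vector will always mean one with a log-concave density. We use the following standard facts. Marginals and total variation limits of such vectors are log-concave. Each moment of a log-concave random variable is bounded in terms of its second moment \cite{Bor}. Weak convergence of log-concave variables to a log-concave variable implies convergence of all moments \cite{SHD}. We also need an elementary continuity property.

\begin{lemma}\label{lem:cont}
Let $W_k,W'_k$ be random variables with uniformly bounded fourth moments. Let $D_k,D_k'$ be random elements of a space that may depend on $k$.

(a) If $\tv((W_k,D_k),(W'_k,D'_k))\to0$, then $\mmse(W_k|D_k)-\mmse(W'_k|D'_k)\to0$.

(b) If $W_k-g_k(D_k)\to0$ in probability for some $g_k$, then $\mmse(W_k|D_k)\to0$.
\end{lemma}

\begin{proof}
Truncating $W$ at $\pm M$ changes $\mmse(W|D)^{1/2}$ by at most $(EW^4)^{1/2}/M$. So we may assume that all the variables, and the $g_k$, are bounded by $M$. Then $\mmse(W|D)$ is the infimum of $E(W-g(D))^2$ over $|g|\leq M$. The integrand is at most $4M^2$, and both claims follow.
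\end{proof}

\section{A recursion for conditional covariances}
\label{sec:rec}

Fix $m\geq1$. In this section $n$ takes the two values $m$ and $m+1$. Subscripts $1,\ldots,n$ denote independent copies, and we write $\mathbf T=(T_1,\ldots,T_n)$ and $\one=(1,\ldots,1)$.

Call a pair $(X,\phi)$ \emph{admissible} if $X$ is a log-concave vector of any dimension, $E\phi(X)=0$ and $E\phi(X)^2=1$. When $m\geq2$ we also require $X$ to be symmetric about the origin and $\phi$ to be odd. For such a pair set
\[C_n=E\Cov\big((\phi(X_1),\ldots,\phi(X_n))\,\big|\,D_nX\big).\]
Then $0\preceq C_n\preceq I$, and $C_n$ is invariant under permutations of the indices. Hence
\[C_n\one=a_n\one,\qquad 0\leq a_n\leq1.\]
For a linear function $\phi=\langle u,\cdot\rangle$ one has $a_n=nR_n(u)$. Let $\mathcal A$ be the closure of the set of all pairs $(C_m,C_{m+1})$ obtained in this way. It is a compact set.

\begin{lemma}\label{lem:lift}
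Let $(C_m,C_{m+1})\in\mathcal A$, $0<\eta<1$ and $C_n^\eta=(1-\eta)C_n+\eta I$. There is a sequence of log-concave vectors $(T,Y)$, with $T$ real, along which for $n=m,m+1$
\[\tv\big((\mathbf T,D_nY),(\mathbf M+\mathbf G,D_nY)\big)\to0,\qquad \mathbf M\Rightarrow N(0,I-C_n^\eta).\]
Here $\mathbf M$ is a function of $D_nY$, and $\mathbf G\sim N(0,C^\eta_n)$ is independent of $D_nY$. If $m\geq2$, the vectors $(T,Y)$ are symmetric.
\end{lemma}

\begin{proof}
The law $N(0,C_n^\eta)$ is continuous in $C_n$ in total variation. By a diagonal argument it is therefore enough to treat a dense subset of $\mathcal A$. We may thus suppose that the matrices come from an admissible pair in which $\phi$ is smooth and constant outside a compact set, and $X$ has a density $e^{-V}$ with $V(x)-\tau|x|^2$ convex for some $\tau>0$. To see this, first approximate $\phi$ in $L^2$. Then multiply the density by $e^{-\tau|x|^2}$, renormalize the density and $\phi$, and let $\tau\to0$, using Lemma~\ref{lem:cont}(a) and polarization. Both steps can preserve the symmetry requirements.

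Let $Y=(X^1,\ldots,X^k)$ consist of $k$ independent copies of $X$, and put
\[T=\sqrt{\frac{1-\eta}{k}}\sum_{c=1}^k\phi(X^c)+\sqrt\eta\,Z.\]
Here $Z$ is independent of $Y$ and has density proportional to $e^{-\rho_k}$, where
\[\rho_k(z)=\max_{|\lambda|\leq k^{1/4}}(\lambda z-\lambda^2/2).\]
Up to a constant, minus the logarithm of the density of $(T,Y)$ is
\[\max_{|\lambda|\leq k^{1/4}}\bigg\{\sum_{c=1}^k\Big[V(x^c)-\lambda\sqrt{\frac{1-\eta}{\eta k}}\,\phi(x^c)\Big]+\frac{\lambda t}{\sqrt\eta}-\frac{\lambda^2}2\bigg\}.\]
The Hessian of $\phi$ is bounded and its coefficient is $O(k^{-1/4})$. For large $k$ this is a maximum of convex functions, so $(T,Y)$ is log-concave. It is symmetric if $m\geq2$.

Since $\rho_k(z)\uparrow z^2/2$, replacing $Z$ by a standard normal variable costs $o(1)$ in total variation. We make this replacement.

Now take $n$ copies of $(T,Y)$. For each $c$ write
\[(\phi(X^c_1),\ldots,\phi(X^c_n))=\alpha_c+\beta_c,\]
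where $\alpha_c$ is the conditional expectation of the left side given $D_nX^c$. The $\alpha_c$ are independent and identically distributed, with mean zero and covariance $I-C_n$. So $\mathbf M=\sqrt{(1-\eta)/k}\sum_c\alpha_c$ has the stated limit.

Given the residuals, the $\beta_c$ are independent, centered and uniformly bounded. The average of their conditional covariances tends to $C_n$ almost surely, by the strong law. By Lindeberg's theorem, the conditional law of $k^{-1/2}\sum_c\beta_c$ tends weakly to $N(0,C_n)$, almost surely. Convolution with $N(0,\eta I)$ turns weak convergence into convergence in total variation. Thus the conditional law of $\mathbf T-\mathbf M$ given $D_nY$ tends to $N(0,C_n^\eta)$ in total variation, almost surely. Taking expectations completes the proof.
\end{proof}

The new coordinate $T$ is asymptotically Gaussian, both before and after conditioning. This makes it possible to compute with nonlinear functions of $T$.

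\begin{lemma}\label{lem:step}
Let $\kappa(r)=\sum_{j\geq1}p_jr^j$ be a polynomial with $p_j\geq0$ and $\kappa(1)=1$, odd if $m\geq2$. If $(C_m,C_{m+1})\in\mathcal A$, then $(C'_m,C'_{m+1})\in\mathcal A$, where
\begin{equation}
(C'_n)_{ij}=\delta_{ij}-\kappa(\delta_{ij}-a_n/n).\label{step}
\end{equation}
In particular $a_n$ is replaced by $\Phi_n(a_n)$, where
\[\Phi_n(a)=1-\kappa(1-a/n)-(n-1)\kappa(-a/n).\]
\end{lemma}

\begin{proof}
Take the vectors $(T,Y)$ of Lemma~\ref{lem:lift} and put $a=(1-\eta)a_n+\eta$. Let $\bar G$ be the average of the coordinates of $\mathbf G$. Since $C_n^\eta\one=a\one$, the variable $\bar G\sim N(0,a/n)$ is independent of $\mathbf G-\bar G\one$. Write
\[\mathbf M+\mathbf G=\mathbf B+\bar G\one.\]
Consider the $\sigma$-algebra generated by $D_nY$ and by the differences of the coordinates of $\mathbf M+\mathbf G$. The vector $\mathbf B$ is measurable with respect to it, and $\bar G$ is independent of it. Moreover $\mathbf B\Rightarrow N(0,I-\frac an\one\one^T)$.

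Let $\psi$ be bounded and continuous, with mean zero and variance one under $N(0,1)$, and odd if $m\geq2$. Set $\kappa_\psi(r)=E\psi(\xi)\psi(\xi')$ for jointly Gaussian standard variables $\xi,\xi'$ with correlation $r$. Let $\bar G'$ be an independent copy of $\bar G$. By Lemma~\ref{lem:cont}(a) and polarization,
\begin{align*}
&E\Cov\big(\psi(T_i),\psi(T_j)\,\big|\,D_nT,D_nY\big)\\
&\qquad=E\psi(B_i+\bar G)\psi(B_j+\bar G)-E\psi(B_i+\bar G)\psi(B_j+\bar G')+o(1)\\
&\qquad\to\delta_{ij}-\kappa_\psi(\delta_{ij}-a/n).
\end{align*}
The mean and variance of $\psi(T)$ tend to $0$ and $1$, so the limiting pair of matrices belongs to $\mathcal A$.

Let $\psi$ tend in $L^2(N(0,1))$ to $\sum_j\sqrt{p_j}H_j$, where $H_j$ are the orthonormal Hermite polynomials. By Mehler's formula $\kappa_\psi\to\kappa$. Finally let $\eta\to0$.
\end{proof}

If $p_1=0$, then $\Phi_n'(0)=\kappa'(1)/n$. So the fixed point $a=0$ changes stability when the sample size crosses $\kappa'(1)$, a number that we are free to choose.

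\begin{lemma}\label{lem:thr}
The pair $(I,0)$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
Start from $X\sim N(0,1)$ and $\phi(x)=x$, for which $a_m=a_{m+1}=1$. Apply Lemma~\ref{lem:step} repeatedly with a fixed $\kappa$.

If $m=1$, take $\kappa(r)=r^2$. Then $\Phi_1(1)=1$ and $\Phi_2(a)=a-a^2/2$. Thus $a_1$ stays equal to $1$ and $a_2$ tends to zero.

If $m\geq2$, take $\kappa(r)=r^{m+1}$ for even $m$, and $\kappa(r)=(r^m+r^{m+2})/2$ for odd $m$. All the degrees are odd and at least $3$, and $\kappa'(1)=m+1$. For such a degree $j$ and $0\leq x\leq1/n$,
\[1-(1-x)^j+(n-1)x^j\leq jx-(j-1)x^2+x^2\leq jx-x^2.\]
Taking $n=m+1$ and $x=a/n$ gives
\[\Phi_{m+1}(a)\leq a-a^2/(m+1)^2,\]
so $a_{m+1}$ tends to zero. On the other hand $\Phi_m(a)\geq q(a):=1-\kappa(1-a/m)$. The function $q$ is increasing, with $q(0)=0$ and $q'(0)=(m+1)/m>1$. Hence $q(a_*)\geq a_*$ for some $a_*\in(0,1]$, and $a_m$ never falls below $a_*$.

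In both cases compactness gives a point of $\mathcal A$ with $a_m>0$ and $a_{m+1}=0$. Apply (\ref{step}) to this point with $\kappa(r)=r^L$, and let $L\to\infty$ through odd values. Then $C'_{m+1}=0$ and $C'_m\to I$.
\end{proof}

\section{An all-or-nothing transition at a prescribed sample size}
\label{sec:all}

Suppose that the population is that of a pair $(X,Y)$, and that both parts have unknown locations. An equivariant estimator of the location of $X$ can use the $Y_i$ only through their residuals. The next theorem says that these residuals can pass from useless to decisive in one step.

\begin{theorem}\label{thm:all}
Let $p$ be a log-concave density on $\R^s$, let $m\geq1$ and $\delta>0$. There are a log-concave vector $(X,Y)\in\R^s\times\R^{s'}$, a probability measure $\nu$ and a measurable function $g$ such that

(i) the law of $(X_1,\ldots,X_m,D_mY)$ is within $\delta$ of $p^{\otimes m}\otimes\nu$ in total variation;

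(ii) $P(|X_1-g(D_{m+1}Y)|>\delta)\leq\delta$.

\noindent If $m\geq2$ and $p$ is even, then $(X,Y)$ can be taken symmetric.
\end{theorem}

\begin{proof}
First let $p$ be the standard normal density on the line. Apply Lemma~\ref{lem:lift} to the pair $(I,0)$ and take $X=T$. For $n=m$ we have $\mathbf G\sim N(0,I)$ and $\mathbf M\to0$ in probability. This gives (i) far enough along the sequence, with $\nu$ the law of $D_mY$. For $n=m+1$ we have $T_1-M_1\Rightarrow N(0,\eta)$, which gives (ii) if $\eta$ was chosen small. Taking $s$ independent copies settles the case of the standard normal law $\gamma$ on $\R^s$.

For general $p$, choose $L$ so large that the density $p_L$ proportional to $p(x)e^{-|x|^2/2L^2}$ satisfies $\tv(p_L^{\otimes m},p^{\otimes m})<\delta/2$. Let $(T,Y)$ satisfy the theorem for $\gamma$ with a tolerance $\delta'$. Multiply its density by $w(t)/Ew(T)$, where $w(t)=p(Lt)$, and put $X=LT$. The new density is log-concave, and it is symmetric when required.

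The weight $w$ is bounded, and $Ew(T)\to\int w\,d\gamma>0$ as $\delta'\to0$. The law of $(T_1,\ldots,T_m,D_mY)$ has been multiplied by $\prod_iw(t_i)/Ew(T)$. Therefore the new law of $(X_1,\ldots,X_m,D_mY)$ is within $O(\delta')$ of $p_L^{\otimes m}\otimes\nu$. Likewise the new probability that $|X_1-Lg(D_{m+1}Y)|>L\delta'$ is $O(\delta')$. The implied constants depend only on $p$, $L$ and $m$, so it remains to take $\delta'$ small.
\end{proof}

\begin{corollary}\label{cor:step}
For every $m\geq1$ there is a sequence of log-concave populations, symmetric if $m\geq2$, along which
\[nR_n(e_1)\to1\quad(n\leq m),\qquad nR_n(e_1)\to0\quad(n>m).\]
Here $e_1$ is the first coordinate vector.
\end{corollary}

\begin{proof}
Take the standard normal density on the line in Theorem~\ref{thm:all} and let $\delta\to0$. The variable $X$ is log-concave and tends to $N(0,1)$, so its fourth moment stays bounded. For $n\leq m$, property (i) and Lemma~\ref{lem:cont}(a) show that $\mmse(X_1|D_nX,D_nY)$ tends to the Gaussian value $1/n$. For $n>m$ use (ii) and Lemma~\ref{lem:cont}(b).
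\end{proof}

\section{Characterization of the risks of convex bodies}
\label{sec:body}

If $X$ is uniform on a convex body $K$, then $t_n-\theta$ is the centroid of $\bigcap_i(X_i-K)$. It is well known that a log-concave density is a limit of marginals of convex bodies. We have to check that the added coordinates carry no information.

\begin{lemma}\label{lem:body}
Given a log-concave population, $N\geq1$ and $\varepsilon>0$, there is a convex body whose risks $R_1(e_1),\ldots,R_N(e_1)$ are within $\varepsilon$ of those of the population. It is symmetric if the population is.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}(a) we may restrict the density $e^{-V}$ to a convex body $Q$ in the interior of its support, symmetric if the density is. The function $V$ is continuous on $Q$. For large $k$ let $(X,Z)$ be uniform on the convex body
\[\{(x,z)\in Q\times\R^k:\ \max_j|z_j|\leq1-V(x)/k\}.\]
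The density of $X$ is proportional to $(1-V/k)^k$, which tends uniformly to $e^{-V}$.

Fix $n\geq2$ and put $\ell_i=1-V(X_i)/k$. Given $X_1,\ldots,X_n$, the residuals of the $k$ coordinates of $Z$ are independent, each with the density
\[f_\ell(y_2,\ldots,y_n)=\frac{\big(\min_i(\ell_i-y_i)+\min_i(\ell_i+y_i)\big)_+}{\prod_i2\ell_i},\qquad y_1=0.\]
We have $|f_\ell-f_\one|\leq C/k$ uniformly. Hence $k\sup_\ell(\sqrt{f_\ell}-\sqrt{f_\one})^2$, with the supremum over the possible values of $\ell$, is at most $C$ and vanishes outside a fixed bounded set. It tends to zero wherever $\max y_i-\min y_i\neq2$.

By dominated convergence, the squared Hellinger distance between $f_\ell$ and $f_\one$ is $o(1/k)$, uniformly in $\ell$. Thus $\tv(f_\ell^{\otimes k},f_\one^{\otimes k})\to0$ uniformly. So $D_nZ$ is asymptotically independent of $X_1,\ldots,X_n$ in total variation, and Lemma~\ref{lem:cont}(a) applies.
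\end{proof}

\begin{theorem}\label{thm:main}
Let $N\geq2$. For real numbers $r_1,\ldots,r_N$ the following are equivalent.

(a) $r_1\geq2r_2>3r_3>\cdots>Nr_N>0$.

(b) Some convex body has $R_n=r_n$ for $n=1,\ldots,N$.

(c) Some isotropic convex body and vector $u\neq0$ have $R_n(u)=r_n$ for $n=1,\ldots,N$.

\noindent In (b) and (c) the body can be taken centrally symmetric if and only if $r_1=2r_2$.
\end{theorem}

\begin{proof}
\emph{Sufficiency of (a).} Let $\mathcal C$ be the set of vectors $(nR_n)_{n\leq N}$ of all convex bodies. Let $\mathcal C'$ be the set of vectors $(nR_n(u))_{n\leq N}$ of all convex bodies and all $u\neq0$. The Pitman estimator commutes with invertible linear maps, and its error is unchanged by translating the population. Hence every point of $\mathcal C'$ comes from an isotropic body.

Both sets are closed under multiplication by positive numbers, by dilation. They are closed under addition, because risks add over Cartesian products.

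Let $b^m\in\R^N$ consist of $m$ ones followed by zeros. By Corollary~\ref{cor:step} and Lemma~\ref{lem:body}, $b^m$ lies in the closure of $\mathcal C'$. Shrinking all coordinates except the first shows that it also lies in the closure of $\mathcal C$. For $m\geq2$ symmetric bodies suffice.

Put $v_n=nr_n$ and $v_{N+1}=0$, so that $v=\sum_m(v_m-v_{m+1})b^m$. If $v_1>v_2$, all the coefficients are positive. The $b^m$ form a basis of $\R^N$. Therefore $v$ is still a positive combination when each $b^m$ is replaced by a sufficiently close point of $\mathcal C$, or of $\mathcal C'$. Thus $v\in\mathcal C\cap\mathcal C'$.

For a symmetric population, the map $(X_1,X_2)\mapsto(-X_2,-X_1)$ preserves the law and the difference, and changes the sign of the sum. So $t_2$ is the sample mean and $v_1=v_2$. Conversely, if $v_1=v_2$, we repeat the preceding argument in this hyperplane, with the basis $b^2,\ldots,b^N$ and with symmetric bodies.

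\emph{Necessity of (a).} This is essentially the monotonicity theorem of \cite{KYBM}; we give the argument, including strictness for convex bodies. Summing over an orthonormal basis reduces the claim to the numbers $v_n=nR_n(u)$, $u\neq0$. They are positive because the conditional law of $X_1$ given $D_nX$ has a density.

The error $W=\langle u,t_n-\theta\rangle$ is a centered symmetric function of $X_1,\ldots,X_n$. Let $\sigma_j^2$ be the total variance of its Hoeffding components of order $j$ \cite{Hoe}. Averaging $t_n$ over the $n+1$ subsamples of size $n$ gives an equivariant estimator, whence
\begin{equation}
R_{n+1}(u)\leq\sum_{j=1}^n\frac{n+1-j}{n+1}\,\sigma_j^2\leq\frac n{n+1}R_n(u).\label{hoe}
\end{equation}

Suppose that $v_{n+1}=v_n$ for some $n\geq2$. Then $W=\sum_if(X_i)$ almost surely, where $f(x)=EW(x,X_2,\ldots,X_n)$. By the centroid formula, $W$ is bounded and continuous on $(\operatorname{int}K)^n$. So $f$ is continuous, and the identity holds everywhere on this set. On the diagonal it reads $nf(x)=\langle u,x-EX\rangle$.

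Thus $W$ is the mean $\bar\xi$ of the variables $\xi_i=\langle u,X_i-EX\rangle$, and $v_{n+1}=v_n=v_1$. Consequently $E(\bar\xi|D_{n+1}\xi)=0$ in a sample of size $n+1\geq3$. By the Kagan--Linnik--Rao theorem \cite{KLR}, this identity holds only for normal variables. But $\xi_1$ is bounded and not constant.
\end{proof}

\begin{corollary}\label{cor:kls}
For every $\varepsilon>0$ there are an isotropic convex body $K$ and a unit vector $u$ such that, for independent $X$ and $Y$ uniform on $K$ and $-K$,
\[\mmse(\langle u,X\rangle|X+Y)\leq\varepsilon.\]
In particular, the maximal correlation between $X$ and $X+Y$ is not bounded away from $1$ over independent isotropic log-concave vectors.
\end{corollary}

\begin{proof}
Take $r_1=1$ and $r_2=\min(\varepsilon,1/2)$ in (c), with $X=X_1$ and $Y=-X_2$.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item If $Y$ is uniform on $K$ instead of $-K$, the error in Corollary~\ref{cor:kls} is exactly $1/2$, by symmetry. If $Y$ is standard Gaussian, it is at least $c$, by (\ref{kls}).

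\item A discontinuous density is not essential. A small Gaussian convolution followed by a small Gaussian tilt can replace Lemma~\ref{lem:body}. The same proof then realizes every sequence (\ref{cond}) by a smooth, strongly log-concave density with finite Fisher information.

\item The body in (b) cannot in general be isotropic. Let $h$ denote differential entropy. For isotropic log-concave $X\in\R^s$, the slicing theorem \cite{KL} gives $h(X)\geq-Cs$. Gaussian vectors maximize entropy at a given covariance, so
\[\tfrac12\log\det(2\pi e\Cov t_n)\geq h(X_1|D_nX)=nh(X)-h(D_nX)\geq-C_ns.\]
Since $\Cov t_n\preceq I$, only a fraction $O_n(1/\log(1/\varepsilon))$ of its eigenvalues can lie below $\varepsilon$. Thus its determinant has a dimension-free lower bound per coordinate, while its least eigenvalue has none.
\end{enumerate}

\section{Infinite-dimensional extensions}
\label{sec:inf}

Call a random sequence log-concave if all its finite-dimensional coordinate marginals are log-concave. In this setting the approximation in Theorem~\ref{thm:all}(ii) can be removed, and all coordinates can be recovered at once.

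\begin{theorem}\label{thm:inf}
Let $p$ be a log-concave density on $\R^s$, let $m\geq1$ and $\delta>0$. There is a log-concave sequence $(X,Y)\in\R^s\times\R^\N$ that satisfies (i) of Theorem~\ref{thm:all} and for which $(X_1,Y_1)$ is almost surely a measurable function of $D_{m+1}Y$.
\end{theorem}

\begin{proof}
Let $F_0$ have density $p$, and put $s_0=s$ and $\delta_j=2^{-j-1}\delta$. Given a log-concave law $F_j$ on $\R^{s_j}$, apply Theorem~\ref{thm:all} to it with tolerance $\delta_j$. This gives a law $F_{j+1}$ on $\R^{s_{j+1}}$, with a block $Y^j$ of new coordinates, a measure $\nu_j$ and a function $g_j$.

By (i), the marginal of $F_{j+1}$ on $\R^{s_j}$ is within $\delta_j$ of $F_j$. So the marginals of $F_l$ on $\R^{s_j}$ converge in total variation as $l\to\infty$. The limits are log-concave and consistent, and they define a law $F$ on sequences. Its marginal on $\R^{s_j}$ is within $2\delta_j$ of $F_j$.

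By induction using (i), under $F_l^{\otimes m}$ the law of $(X_1,\ldots,X_m,D_mY^0,\ldots,D_mY^{l-1})$ is within $\delta_0+\cdots+\delta_{l-1}<\delta$ of $p^{\otimes m}\otimes\nu_0\otimes\cdots\otimes\nu_{l-1}$. Let $l\to\infty$. This proves (i) for $F$ on cylinder sets, hence on all measurable sets, with $\nu=\bigotimes_j\nu_j$.

Under $F^{\otimes(m+1)}$, the first $s_j$ coordinates of $(X_1,Y_1)$ are within $\delta_j$ of $g_j(D_{m+1}Y^j)$, except on an event of probability at most $(m+2)\delta_j$. By the Borel--Cantelli lemma, each coordinate is an almost sure limit of functions of $D_{m+1}Y$.
\end{proof}

Take $m=1$, center the coordinates and apply the Gram--Schmidt process. We obtain independent log-concave sequences $U$ and $V$, each with centered orthonormal coordinates, that are both functions of $U+V$. They are strong components of their sum in the sense of \cite{HKPS}. The example in \cite{KYBM} of strong components uses singular distributions on the line.

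For a population in $\ell^2$ we define $t_n$ and $R_n$ by the same formulas as before. Inequality (\ref{hoe}) holds for each coordinate, so $nR_n$ is nonincreasing.

\begin{theorem}\label{thm:hilbert}
For every sequence $v_1>v_2>\cdots>0$ there is a log-concave population in $\ell^2$, with finite second moment, such that $nR_n=v_n$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Put $d_n=v_n-v_{n+1}>0$. Choose $\varepsilon_m\in(0,1]$ with $\varepsilon_md_m\leq2^{-m}\min_{n\leq m}d_n$.

For each $m$, apply Theorem~\ref{thm:inf} to the standard normal density on the line. As in Corollary~\ref{cor:step}, the numbers $nR_n(e_1)$, $n\leq m$, are as close to $1$ as we wish if $\delta$ is small. Center all coordinates, and rescale those of $Y$ so that their total variance is very small. After a dilation we have a population in $\ell^2$ whose scaled risks $w^m_n=nR_n$ satisfy
\[1+\varepsilon_m\geq w_1^m\geq\cdots\geq w^m_m=1,\qquad w_n^m=0\quad(n>m).\]
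Consider the equations
\[c_n=d_n-\sum_{m>n}(w_n^m-w^m_{n+1})c_m,\qquad n\geq1.\]
Since $\sum_{m>n}\varepsilon_md_m\leq d_n/2$, the right side maps the set $\{c:0\leq c_n\leq d_n\text{ for all }n\}$ into itself. It is a contraction for the metric $\sup_n|c_n-c_n'|/d_n$, so there is a solution in this set.

The sums $z_n=\sum_mc_mw_n^m$ satisfy $z_n-z_{n+1}=d_n$ and $z_n\leq2\sum_{m\geq n}d_m\to0$. Hence $z_n=v_n-\lim_lv_l$. Take the direct sum of independent copies of our populations, the $m$th dilated by $\sqrt{c_m}$. If $\lim_lv_l>0$, add an independent Gaussian coordinate with this variance. Risks add, so $nR_n=v_n$.
\end{proof}

For example, $R_n$ can be $n^{-100}$ or $e^{-n}$. A log-concave population with independent coordinates always has $R_n\geq cR_1/n^2$.

\section{Dependence on the dimension}
\label{sec:dim}

The preceding arguments give no bound on the dimension. For three observations, quadratic layers contract geometrically, and the construction can be made quantitative. In this section $c$ and $C$ denote positive absolute constants.

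\begin{theorem}\label{thm:dim}
For every $s\geq1$ there are an isotropic log-concave population in $\R^s$ and a unit vector $u$ with $R_3(u)\leq C\exp(-c\sqrt{\log s})$.
\end{theorem}

\begin{proof}
Put $\tau=1/100$. For a vector $X=(T,Y)$ with density $f$ and $T$ real, let $\sigma^2=\var(T^2)$ and $\phi(X)=(T^2-ET^2)/\sigma$. Let $\bar\phi$ be the average of $\phi$ over three copies. Call $X$ \emph{$b$-good} if $e^{\tau t^2}f(t,y)$ is log-concave and
\[ET^2\leq2,\qquad\sigma\geq1,\qquad\mmse(\bar\phi|D_3X)\leq b.\]
In that case $E\phi^4\leq C$, since $T$ is log-concave.

A $b$-good vector exists for every $b>0$. Indeed, take Theorem~\ref{thm:all} with $m=2$ and the standard normal density on the line, and tilt the first coordinate by $e^{-\tau t^2}$. As $\delta\to0$ this coordinate tends to $N(0,1/1.02)$ with all moments. Property (ii) survives up to a constant factor, so Lemma~\ref{lem:cont}(b) applies to $\bar\phi$.

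Let $X$ be $b$-good, with $b\leq1$. Take $k$ independent copies $X^c$ and put
\[T'=k^{-1/2}\Big(\sum_c\phi(X^c)+Z/\tau\Big),\qquad X'=(T',X^1,\ldots,X^k),\]
where $Z$ is independent of the $X^c$ and has density $e^{-|z|}/2$. Both functions $-\log f\pm\tau\phi$ are convex. As in Lemma~\ref{lem:lift}, it follows that $X'$ is log-concave.

Take three copies of $X'$. Write $\bar\phi^c=\alpha_c+\beta_c$ with $\alpha_c=E(\bar\phi^c|D_3X^c)$. The variables $\alpha_c,\beta_c$ are centered and uncorrelated, their fourth moments are at most $C$, and $E\alpha_c^2\leq1/3$, $E\beta_c^2\leq b$. The average of $T_1',T_2',T_3'$ is $A+\Delta$, where
\[A=k^{-1/2}\sum_c\alpha_c,\qquad\Delta=k^{-1/2}\Big(\sum_c\beta_c+\bar Z/\tau\Big).\]
Expanding the sums gives
\[E\Delta^2\leq b+C/k,\qquad EA^2\Delta^2\leq b/3+C/k,\qquad E\Delta^4\leq3b^2+C/k.\]
The variable $T_1'$ differs from a function of $D_3X'$ by $\Delta$. The variable $\frac13\sum_i(T_i')^2$ differs from a function of $D_3X'$ by $2A\Delta+\Delta^2$, and
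\[\|2A\Delta+\Delta^2\|_2\leq2\sqrt{b/3}+\sqrt3\,b+C/\sqrt k.\]

Now multiply the density of $X'$ by $e^{-\tau(t')^2}$ and normalize. Before the tilt, $T'\Rightarrow N(0,1)$ as $k\to\infty$, uniformly over good vectors, by Lyapunov's theorem. So the normalizing constant tends uniformly to $1.02^{-1/2}$, and the tilted moments tend uniformly to those of $N(0,1/1.02)$. For $k$ above an absolute constant, the tilted law therefore has
\[E(T')^2\leq2,\qquad\var T'\geq0.9,\qquad\var((T')^2)\geq1.9,\]
and the tilt multiplies the density of three copies by at most $1.04$. The tilted vector is thus $b'$-good with
\[b'=\frac{1.04}{1.9}\Big(2\sqrt{b/3}+\sqrt3\,b+C/\sqrt k\Big)^2.\]

Since $\frac{1.04}{1.9}\cdot\frac43<0.74$, there are absolute constants $b_0$ and $C_1$ such that $b\leq b_0$ and $k=\lceil C_1/b\rceil$ give $b'\leq0.8b$. We may also arrange that the tilted vector has $R_3(e_1)\leq1.04(b+C/k)\leq2b$.

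Start from one fixed $b_0$-good vector and take $j\geq1$ such steps, with $b=0.8^ib_0$ for $i=0,\ldots,j-1$. Each step multiplies the dimension by at most $k+1$, so the final dimension is at most $e^{Cj^2}$. The final vector has $R_3(e_1)/R_1(e_1)\leq C\,0.8^j$. Choose the largest $j$ with $e^{Cj^2}\leq s$, add independent Gaussian coordinates up to dimension $s$, and pass to isotropic position. For bounded $s$ the claim is trivial.
\end{proof}

\section{Discussion}
\label{sec:discuss}\label{sec:disc}

For convex bodies of unrestricted dimension, Theorem~\ref{thm:main} settles what one more observation can be worth. For $n\geq2$ the ratio $R_{n+1}/R_n$ can be any number in $(0,n/(n+1))$, whatever the earlier ratios were. So the risks at smaller sample sizes tell nothing about the next one beyond the monotonicity of \cite{KYBM}.

We do not know the true order of the least $R_3(u)$ over isotropic log-concave populations in $\R^s$ and unit vectors $u$. Theorem~\ref{thm:dim} bounds it only from above, and leaves open whether it decays like a power of $s$.

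The paper \cite{KYBM} also proves monotonicity in the number of convolution factors of the population. Our construction relies on each new coordinate being nearly a function of the earlier ones, and this property is not preserved by adding independent copies. The present argument therefore does not decide whether log-concavity imposes further inequalities in that setting.

\end{document}
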